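\documentclass[twocolumn,pra,floatfix,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{Exact Critical Rabi Frequency of Self-Bound Bosonic Droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when a coherent drive unbinds a Bose-Bose mixture
with repulsive intraspecies and attractive interspecies contact
interactions. The result holds at arbitrary coupling strength, on the
line and on lattices in one, two and three dimensions. We prove that no
number of atoms can bind, at any detuning, if and only if the two-body
$T$ matrices at minus twice the dressed-state splitting satisfy the
mean-field stability condition. This gives the critical Rabi frequency
in closed form, and it replaces the values obtained from Gaussian
fluctuations. The binding energy per atom vanishes continuously at the
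threshold, with no collapse. In one dimension we also prove that
clusters of every size are bound just below the threshold, and we find
their asymptotic energies.
\end{abstract}

\maketitle

\textit{Introduction.}
A mixture of two Bose gases can hold itself together without a trap.
Petrov showed that quantum fluctuations produce such droplets in three
dimensions \cite{Petrov15}, and Petrov and Astrakharchik found their
one- and two-dimensional counterparts \cite{PA}. Droplets have since
been observed in three dimensions \cite{Cabrera,Semeghini} and,
recently, in two \cite{Zhang}.

When the two species are hyperfine states of one atom, a Rabi drive
gives a way to destroy the droplet. Cappellaro \textit{et al.}\
estimated a critical Rabi frequency in three dimensions from Gaussian
fluctuations \cite{Cappellaro}. Chiquillo carried out the corresponding
calculation in two and one dimensions, and in one dimension reported an
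instability resembling collapse \cite{Chiquillo}. Later work gave the
Bogoliubov energy of asymmetric three-dimensional mixtures at any Rabi
frequency \cite{Lavoine}, a liquid-gas transition at nonzero detuning
\cite{GuCui}, and the effective two- and three-body couplings to third
order \cite{Tiengo}. All these results assume weak coupling.

The closest nonperturbative results are few-body ones, due to Petrov
\cite{Petrov14a,Petrov14b}. He located the drive at which the effective
two-body interaction of a symmetric mixture vanishes, found a repulsive
three-body interaction there, and predicted dilute droplets nearby.
This suggests that the two-body zero crossing is the end point of the
liquid (see also Ref.~\cite{Zwerger}), but it does not prove it. A
low-density expansion cannot exclude a dense or strongly correlated
cluster, and in other models large clusters do bind although the pair
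interaction is effectively repulsive \cite{Baumgartner}.

Here we settle the question for all particle numbers and all coupling
strengths, allowing unequal intraspecies couplings and a detuning. The
main step is an operator inequality for the full $N$-body Hamiltonian.
For symmetric mixtures the resulting threshold is the zero crossing of
Ref.~\cite{Petrov14a}. What is new is the proof that nothing binds
beyond it. No expansion in the interaction or in the Rabi frequency is
used.

\textit{Rabi-coupled bosons.}
We set $\hbar=m=1$. The atoms move on the line or on the lattice
$(b\mathbb Z)^D$, with $D=1,2,3$. On the lattice, $\nabla^2$ is the
nearest-neighbor Laplacian, $\int dx=b^D\sum_x$ and
$\delta(x)=b^{-D}\delta_{x,0}$. This is the two-component Bose-Hubbard
model, and for $D\ge2$ it supplies the cutoff that a repulsive contact
interaction requires. The Hamiltonian is
\begin{align}
H_N&=\sum_{i=1}^NT_i+\sum_{i<j}g_{\sigma_i\sigma_j}\delta(x_i-x_j),
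\label{H}\\
T&=-\tfrac12\nabla^2+\Omega-\omega_R\sigma^x-\omega_z\sigma^z .\nonumber
\end{align}
Here $\omega_R>0$ is the Rabi frequency, normalized as in
Ref.~\cite{Chiquillo}, $\omega_z$ sets the detuning, and
$\Omega=(\omega_R^2+\omega_z^2)^{1/2}$. The couplings are
$g_{\sigma\sigma}=g_\sigma>0$ and $g_{\up\dn}=-h<0$. We write
$\bar\sigma$ for the spin opposite to $\sigma$.

The lower dressed state is $\chi=(\sqrt{p_\up},\sqrt{p_\dn})$, with
$p_{\up,\dn}=(1\pm\omega_z/\Omega)/2$. In terms of
$Q=1-|\chi\rangle\langle\chi|$,
\begin{equation}
T=\tfrac12(-\nabla^2+\kappa^2Q),\qquad \kappa^2=4\Omega .
\end{equation}
Let $E_N$ be the bottom of the bosonic spectrum of $H_N$. Then $E_1=0$,
and placing clusters far apart gives $E_{N+M}\le E_N+E_M$. Thus some
cluster of at most $N$ atoms binds exactly when $E_N<0$. The bulk energy
per atom is $e=\lim_NE_N/N=\inf_NE_N/N$.

Let $G(x)$ be the kernel of $(\kappa^2-\nabla^2)^{-1}$, and let
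$G_0=G(0)$. Define
\begin{equation}
t_\sigma=\frac{g_\sigma}{1+g_\sigma G_0},\quad
t=\sqrt{t_\up t_\dn},\quad h_c=\frac{t}{1+\alpha},
\label{hc}
\end{equation}
where $\alpha=tG_0<1$. We call the detuning \emph{matched} if
\begin{equation}
p_\up^2t_\up=p_\dn^2t_\dn .
\label{match}
\end{equation}
For $g_\up=g_\dn$ this is the resonant drive $\omega_z=0$. At weak
coupling it reduces to the special polarization used in
Ref.~\cite{Lavoine}.

\medskip\noindent\textbf{Theorem 1.}
\textit{Fix $g_\up,g_\dn,h,\Omega>0$.}

\textit{(a) If $h\le h_c$, then $H_N\ge0$ for every $N$ and every
detuning with this value of $\Omega$.}

\textit{(b) If $h>h_c$ and the detuning is matched, then $E_N<0$. This
holds for all $N\ge2$ when $D=1,2$, and for all sufficiently large $N$
when $D=3$.}
\medskip

The $t_\sigma$ are the undriven two-body $T$ matrices at energy
$-4\Omega$. With $t_{\up\dn}=-h/(1-hG_0)$, the condition $h\le h_c$
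reads $-\sqrt{t_\up t_\dn}\le t_{\up\dn}<0$. The mean-field stability
criterion therefore becomes exact once each coupling is replaced by its
$T$ matrix.

Solving $h\le h_c$ for $G_0$ gives
\begin{equation}
G_0\le G_*\equiv
\frac{g_\up g_\dn-h^2}{h\,[\,2g_\up g_\dn+h(g_\up+g_\dn)\,]} .
\label{Gstar}
\end{equation}
If $h^2\ge g_\up g_\dn$, this never holds. If $h^2<g_\up g_\dn$, it
holds exactly for $\Omega\ge\Omega_c$, where $\Omega_c$ solves
$G_0=G_*$, because $G_0$ decreases to zero as $\Omega$ grows. In $D=3$
we put $\Omega_c=0$ if there is no solution.

At fixed $\chi$, lowering $\Omega$ from $\Omega_c$ subtracts
$2(\Omega_c-\Omega)Q$ from $T$. Since $Q\le1$, Theorem 1(a) also gives
\begin{equation}
E_N\ge-2N(\Omega_c-\Omega)\qquad(\Omega\le\Omega_c).
\label{stab}
\end{equation}
Thus a mixture with $h^2<g_\up g_\dn$ never collapses. At matched
detuning, $e$ is negative below $\Omega_c$, tends to zero as
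$\Omega\to\Omega_c$, and vanishes above it.

We now prove (a). The trial states for (b) are given in the Supplemental
Material (SM). We let each atom move among the others held fixed, an
idea that goes back to Dyson \cite{Dyson}, and we use the ground-state
representation \cite{FS}. The point is to choose a one-body comparison
function that cancels all the repulsion exactly.

Take a finite list $Y=\{(y_j,s_j)\}$ of positions and spins, with
repetitions allowed. Put $\delta_j=\delta(x-y_j)$ and
\begin{align}
K_Y&=\kappa^2-\nabla^2+\sum_jg_{s_j}\delta_j,\nonumber\\
u^Y_\sigma&=K_Y^{-1}\Big[\kappa^2p_\sigma
+\sum_{j:\,s_j=\bar\sigma}g_{\bar\sigma}\delta_j\Big].
\label{u}
\end{align}
By the maximum principle, $0\le K_Y^{-1}(x,y)\le G(x-y)$. The two
sources in Eq.~(\ref{u}) add up to $K_Y1$, so $u_\up+u_\dn=1$. Each
$u_\sigma$ is also bounded below by a positive constant (SM).
Equation~(\ref{u}) can be rewritten as
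\begin{equation}
(\kappa^2-\nabla^2)(u_\sigma-p_\sigma)=2W_\sigma u_\sigma,
\label{ueq}
\end{equation}
with
\begin{equation}
W_\sigma=-\frac12\sum_{j:\,s_j=\sigma}g_\sigma\delta_j
+\frac12\sum_{j:\,s_j=\bar\sigma}
g_{\bar\sigma}\frac{u_{\bar\sigma}}{u_\sigma}\,\delta_j .
\label{W}
\end{equation}

Let $\varphi_\sigma=u_\sigma/p_\sigma$ and
$\psi_\sigma=\chi_\sigma\varphi_\sigma>0$. Because
$\langle\chi|\psi\rangle=u_\up+u_\dn=1$, we have $Q\psi=\psi-\chi$.
Equation~(\ref{ueq}) then says that
$(T\psi)_\sigma=W_\sigma\psi_\sigma$. For any spinor $f$ of finite
energy, put $w_\sigma=f_\sigma/\varphi_\sigma$. Integration by parts
gives
\begin{align}
\langle f,Tf\rangle&=\mathcal D+\sum_\sigma\int W_\sigma|f_\sigma|^2,
\label{gsr}\\
\mathcal D&=\frac12\int\Big[\sum_\sigma\varphi_\sigma^2|\nabla w_\sigma|^2
+\kappa^2\varphi_\up\varphi_\dn|Qw|^2\Big]\ge0 .\nonumber
\end{align}
On the lattice, $\varphi_\sigma^2$ stands for the product of the values
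at the two ends of a bond.

Apply Eq.~(\ref{gsr}) to atom $i$ in an $N$-body state $\Psi$, with $Y$
the list of the other atoms. Then integrate over $Y$ and sum over $i$.
A pair with equal spins $\sigma$ receives $-g_\sigma/2$ from each of its
members, which cancels its repulsion. What remains is the identity
\begin{multline}
\langle\Psi,H_N\Psi\rangle=\sum_i\mathcal D_i\\
+\sum_{i<j}\sum_{\sigma:\,\sigma_i\ne\sigma_j}
\int\delta(x_i-x_j)\,(R_{ij}-h)\,|\Psi|^2 .
\label{identity}
\end{multline}
Here $\mathcal D_i\ge0$ is the integrated remainder of atom $i$. If the
pair meets at $x$ and $Z$ lists the other $N-2$ atoms, then
\begin{equation}
R_{ij}=\frac12\sum_{s=\up,\dn}g_s\,
\frac{u_s^{Z+(x,s)}(x)}{u_{\bar s}^{Z+(x,s)}(x)} .
\label{R}
\end{equation}

It remains to show that $R_{ij}\ge h_c$ for every $Z$. Put
$v_s=u_s^Z(x)$ and $\hat G=K_Z^{-1}(x,x)\le G_0$. Adding $(x,s)$ to $Z$
adds $g_s\delta(\cdot-x)$ to $K_Z$ and leaves the source of $u_s$
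unchanged. Hence
\begin{equation}
u_s^{Z+(x,s)}(x)=\frac{v_s}{1+g_s\hat G}.
\label{cavity}
\end{equation}
Using $u_\up+u_\dn=v_\up+v_\dn=1$, we find
\begin{align}
R_{ij}&=\frac12\sum_s\frac{v_s}{\hat G+v_{\bar s}/g_s}
\ge\frac12\sum_s\frac{v_s}{G_0v_s+v_{\bar s}/t_s}\nonumber\\
&=\frac t2\Big(\frac1{\alpha+z}+\frac1{\alpha+1/z}\Big)\nonumber\\
&=h_c\Big[1+\frac{(1-\alpha)(z-1)^2}{2(\alpha+z)(1+\alpha z)}\Big]
\ge h_c,
\label{key}
\end{align}
where $z=(v_\dn/v_\up)\sqrt{t_\dn/t_\up}>0$. Equations~(\ref{identity})
and (\ref{key}) prove (a).

The two inequalities in Eq.~(\ref{key}) show why a crowd of atoms cannot
bind more easily than a pair. The other atoms act on a colliding pair
only by reducing $\hat G$ and by shifting the local polarization $z$.
Both effects raise $R_{ij}$. For an isolated pair, $\hat G=G_0$ and
$v_s=p_s$, so equality holds precisely at matched detuning.

\textit{Two-dimensional model.}
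On the square lattice,
\begin{equation}
G_0=\frac{k\,\mathrm K(k)}{2\pi},\qquad k=\frac4{4+\kappa^2b^2},
\end{equation}
where $\mathrm K$ is the complete elliptic integral of modulus $k$.
Together with Eq.~(\ref{Gstar}), this fixes $\Omega_c$ exactly.

For $\kappa b\to0$ we have $4\pi G_0=\ln[32/(\kappa b)^2]+o(1)$. The
scattering lengths are then
$a_{\sigma\sigma'}=8^{-1/2}b\exp(-\gamma-2\pi/g_{\sigma\sigma'})$, with
$\gamma$ Euler's constant. The lattice spacing drops out of the
threshold:
\begin{equation}
\Omega_c\simeq\frac{e^{-2\gamma}}{a_{\up\dn}\sqrt{a_{\up\up}a_{\dn\dn}}}
\exp\Big[-\frac{\ln^2(a_{\dn\dn}/a_{\up\up})}
{2\ln(a_{\up\dn}^2/a_{\up\up}a_{\dn\dn})}\Big].
\label{2D}
\end{equation}
The relative error vanishes as $\Omega_cb^2\to0$. The same combination
of scattering lengths appears in Ref.~\cite{PA} as an auxiliary energy
scale. For $a_{\up\up}=a_{\dn\dn}=a$ and resonant drive, the critical
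Rabi frequency is
\begin{equation}
\omega_c\simeq\frac{e^{-2\gamma}}{a\,a_{\up\dn}} .
\end{equation}
Reference~\cite{Chiquillo} places the instability at
$2\omega_R=4e^{-2\gamma}/(a\,a_{\up\dn})$, which is twice this value.
By Theorem 1, no negative-energy state of any size exists between the
two.

For comparison, on the cubic lattice
$G_0=G_0|_{\kappa=0}-\kappa/4\pi+o(\kappa)$, and
$1/(4\pi a_{\sigma\sigma'})=1/g_{\sigma\sigma'}+G_0|_{\kappa=0}$. A
symmetric mixture then has $\omega_c\simeq(1/a+1/a_{\up\dn})^2/16$ when
$0<1/a+1/a_{\up\dn}\ll1/b$.

\textit{One-dimensional model.}
On the line no cutoff is needed, and $G(x)=e^{-\kappa|x|}/2\kappa$.
Therefore
\begin{equation}
\Omega_c=\frac{h^2[\,2g_\up g_\dn+h(g_\up+g_\dn)\,]^2}
{16\,(g_\up g_\dn-h^2)^2}.
\end{equation}
For $g_\up=g_\dn=g$ and resonant drive this becomes
\begin{equation}
\omega_c=\frac{g^2h^2}{4(g-h)^2},\qquad
\frac{\omega_c}{E_B}=\frac{\epsilon^2}{(1-|\epsilon|)^2},
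\label{1D}
\end{equation}
where $\epsilon=-h/g$ and $E_B=g^2/4$ as in Ref.~\cite{Chiquillo}. For
$h\to g$ it agrees with the zero of the second-order two-body coupling
of Ref.~\cite{Tiengo}.

Reference~\cite{Chiquillo} obtains instead
$\omega_c/E_B=256/[729\pi^2(1-|\epsilon|)]$. At $|\epsilon|=0.9$ that
value is $0.356$, whereas the exact one is $81$. Between the two, the
ground state is bound and has a finite energy per atom. The instability
reported there comes from a term proportional to $-\omega_R/\sqrt n$ in
the energy per atom, obtained by expanding in $\omega_R$ at fixed
density $n$. This term is unbounded below as $n\to0$, which
Eq.~(\ref{stab}) forbids.

Theorem 1(b) leaves open whether the states just below threshold are
more than a gas of dimers. Our second result shows that they are. Put
\begin{equation}
\lambda=2p_\up p_\dn(1+\alpha)^2(h-h_c).
\label{lambda}
\end{equation}

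\medskip\noindent\textbf{Theorem 2.}
\textit{On the line, fix $N\ge2$ and couplings with $h^2<g_\up g_\dn$.
Let $\Omega$ increase to $\Omega_c$ with the detuning matched. Then
$\lambda\to0^+$ and}
\begin{equation}
E_N=-\frac{\lambda^2}{24}\,N(N^2-1)\,[1+o(1)].
\label{McG}
\end{equation}

The proof is in the SM. The leading term is McGuire's energy for
spinless bosons with contact attraction $\lambda$ \cite{McGuire}. In the
symmetric case,
$\lambda\simeq2[(g-h)/(g+h)]^2(\omega_c-\omega_R)/\sqrt{\omega_c}$.

Equation~(\ref{McG}) implies $E_N<E_M+E_{N-M}$ for all $0<M<N$, once
$\Omega$ is close enough to $\Omega_c$ (how close depends on $N$). The
$N$-atom cluster then lies below every dissociation threshold. Clusters
of all sizes thus disappear at the same frequency, and
$e/E_2\to\infty$ as it is approached. This holds for every ratio
$h/g<1$. It includes small ratios, for which the undriven mixture is
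found to be a gas of dimers \cite{Pricoupenko,Parisi}. There the drive
binds large clusters before it finally unbinds them.

\textit{Conclusion.}
We have found the exact drive strength at which a Bose-Bose mixture with
contact interactions ceases to bind, for arbitrary couplings and with no
restriction on the particle number. The threshold follows from
Eq.~(\ref{Gstar}), and the binding energy vanishes continuously there.
Equations~(\ref{1D}) and (\ref{McG}) provide exact benchmarks for
approximate theories and for simulations.

The results have three limits. They concern ground-state energies, so
they do not exclude metastable droplets of positive energy. Away from
matched detuning, $h\le h_c$ is sufficient for the absence of binding,
but we do not claim that it is necessary. Finally, the proof uses
interactions of zero range, and finite-range corrections remain open.

\section*{Supplemental Material}

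\textit{Bounds on the comparison function.}
Let $V(x)=\sum_jg_{s_j}G(x-y_j)$, so that
$\nabla^2V=\kappa^2V-\sum_jg_{s_j}\delta_j$. By convexity,
$-\nabla^2e^{-V}\le e^{-V}\nabla^2V$, both on the line and on the
lattice. Hence
\begin{equation}
K_Ye^{-V}\le\kappa^2(1+V)e^{-V}\le\kappa^2 .
\end{equation}
Applying $K_Y^{-1}$ and using Eq.~(\ref{u}) gives
\begin{equation}
p_\sigma e^{-V}\le u_\sigma\le1 .
\label{ubounds}
\end{equation}
Since $V\le G_0\sum_jg_{s_j}$, the lower bound is uniform in the
positions $y_j$.

\textit{Binding in one and two dimensions.}
From now on the detuning is matched, which means
$p_\sigma t_\sigma=t\,p_{\bar\sigma}$. Let
$\chi^\perp=(\sqrt{p_\dn},-\sqrt{p_\up})$ and
\begin{equation}
\Phi(r)=\chi\otimes\chi-t\,G(r)\,\chi^\perp\otimes\chi^\perp .
\end{equation}
Its components are $\chi_\sigma\chi_{\sigma'}J_{\sigma\sigma'}(r)$, where
\begin{equation}
J_{\sigma\sigma}=1-t_\sigma G>0,\qquad J_{\up\dn}=1+tG .
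\end{equation}

At zero total momentum, $T_1+T_2$ acts as
$-\nabla_r^2+\kappa^2(Q_1+Q_2)/2$. It maps $\Phi$ to
$-t\,\delta(r)\chi^\perp\otimes\chi^\perp$. At $h=h_c$, direct
substitution gives
$g_{\sigma\sigma'}\Phi_{\sigma\sigma'}(0)
=t\chi^\perp_\sigma\chi^\perp_{\sigma'}$, and so $H_2\Phi=0$. For
general $h$ it follows that
\begin{equation}
t^2G_0+\sum_{\sigma\sigma'}g_{\sigma\sigma'}\Phi_{\sigma\sigma'}(0)^2
=-\lambda,
\label{pair}
\end{equation}
with $\lambda$ defined by Eq.~(\ref{lambda}).

Multiply the term $\chi\otimes\chi$ in $\Phi$ by an even, compactly
supported function $\zeta(r)$ with $\zeta(0)=1$. Since
$\langle G,(\kappa^2-\nabla^2)G\rangle=G_0$, the resulting trial state
has unnormalized energy $\|\nabla\zeta\|^2-\lambda$. A linear ramp in
$D=1$, or a logarithmic one in $D=2$, makes $\|\nabla\zeta\|$
arbitrarily small. So $h>h_c$ implies $E_2<0$, and $E_N\le E_2$ for all
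$N\ge2$.

\textit{Binding in three dimensions.}
Let $\zeta_0$ be real, smooth, compactly supported and normalized on
$\mathbb R^3$. Let $\zeta$ be $L^{-3/2}\zeta_0(x/L)$, normalized on the
lattice, and take $N=\lfloor AL\rfloor$. Use the trial state
$\Psi=\Psi_0+\sum_{i<j}\Psi_{ij}$, with
\begin{equation}
\Psi_0=F\chi^{\otimes N},\quad
\Psi_{ij}=-t\,G(x_i-x_j)\,F\,\chi_{ij},
\end{equation}
where $F=\prod_i\zeta(x_i)$. In $\chi_{ij}$, atoms $i$ and $j$ are in
the state $\chi^\perp$ and the others are in $\chi$. These spin states
are mutually orthogonal, and $\sum_iT_i$ does not mix them.

Let $L\to\infty$ at fixed $A$. The one-body energy of $\Psi_0$ is
$N\|\nabla\zeta\|^2/2$. Because $G$ decays exponentially, atoms $i$ and
$j$ in $\Psi_{ij}$ contribute $[t^2G_0+o(1)]\int\zeta^4$. The remaining
atoms contribute $O(N^3L^{-5})$ after summation over pairs.

The interaction of a pair $(k,l)$ does not connect $\Psi_0+\Psi_{kl}$ to
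any other $\Psi_{ij}$, since the latter has a spectator in
$\chi^\perp$. On $\Psi_0+\Psi_{kl}$ it gives
$\sum g_{\sigma\sigma'}\Phi_{\sigma\sigma'}(0)^2\int\zeta^4$. On the sum
of the other terms it is bounded by a constant times
\begin{equation}
\sum_{(i,j)\ne(k,l)}\int\delta(x_k-x_l)\,G(x_i-x_j)^2F^2=O(N^2L^{-6}).
\end{equation}
All these errors add up to $O(L^{-2})$. By Eq.~(\ref{pair}),
\begin{equation}
2L\langle\Psi,H_N\Psi\rangle\to
A\|\nabla\zeta_0\|^2-\lambda A^2\!\int\zeta_0^4 ,
\end{equation}
which is negative for large $A$. Since $E_{N+1}\le E_N$, this completes
the proof of Theorem 1(b).

\textit{Upper bound in Theorem 2.}
As $\Omega\to\Omega_c$, the quantities $\kappa$, $p_\sigma$ and
$t_\sigma$ have positive limits. Constants $c,C>0$ below may depend on
$N$ and on the couplings, but not on $\lambda$. We write
$x_{ij}=x_i-x_j$, and $\|\cdot\|_{ij}$ for the $L^2$ norm on the plane
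$x_i=x_j$. We use McGuire's result \cite{McGuire}: the minimum of
\begin{equation}
\mathcal M_\lambda(F)=\tfrac12\|\nabla F\|^2-\lambda\sum_{i<j}\|F\|_{ij}^2
\end{equation}
over normalized symmetric $F\in H^1(\mathbb R^N)$ is
$-\lambda^2N(N^2-1)/24$.

Let $\Theta=\chi^{\otimes N}\prod_{i<j}J_{\sigma_i\sigma_j}(x_{ij})$,
which is bounded and positive. Consider $H_N\Theta/\Theta$ with $h$
replaced by $h_c$. The kinetic term of atom $i$ gives one-pair terms and
products of two logarithmic derivatives $J'/J$. Its spin term is
$\frac12\kappa^2p_{\bar\sigma_i}(1-\prod_jr_{ij})$, where
$r_{ij}=J_{\bar\sigma_i\sigma_j}/J_{\sigma_i\sigma_j}$. Expand this in
the quantities $r_{ij}-1$. All one-pair terms, including the delta
functions, cancel because $H_2\Phi=0$. The remainder $U$ satisfies
\begin{equation}
|U|\le C\sum_{i,j,k\ \mathrm{distinct}}e^{-\kappa|x_{ij}|-\kappa|x_{ik}|}.
\end{equation}

Take $F$ real, smooth, symmetric, normalized and compactly supported,
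and vanishing near all points where three coordinates coincide. Put
$F_\lambda(X)=\lambda^{N/2}F(\lambda X)$. Integration by parts gives
\begin{multline}
\langle\Theta F_\lambda,H_N\Theta F_\lambda\rangle
=\sum_\sigma\int\Theta^2\Big[\tfrac12|\nabla F_\lambda|^2+UF_\lambda^2\\
-(h-h_c)\sum_{i<j:\,\sigma_i\ne\sigma_j}\delta(x_{ij})F_\lambda^2\Big].
\end{multline}
On the support of $F_\lambda$ we have $U=O(e^{-c/\lambda})$. After
rescaling, dominated convergence shows that
$\|\Theta F_\lambda\|\to1$ and that the energy is
$\lambda^2[\mathcal M_1(F)+o(1)]$.

Triple coincidences have codimension two, and hence zero capacity. Such
functions $F$ are therefore dense among the real, normalized, symmetric
functions in $H^1$. The form $\mathcal M_1$ is continuous on $H^1$, so
the upper bound follows.

\textit{Lower bound in Theorem 2.}
Let $\Psi$ be normalized, with
$\langle\Psi,H_N\Psi\rangle\le E_N+\lambda^3$. By the upper bound, this
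energy is negative for small $\lambda$. Let $\varphi_i$ be the
comparison function of atom $i$ among the others, and let
$w_i=\Psi/\varphi_i$. Write $\|\cdot\|'_{ij}$ for the part of
$\|\cdot\|_{ij}$ with $\sigma_i\neq\sigma_j$.
Equations~(\ref{identity}), (\ref{key}) and (\ref{ubounds}) give
\begin{multline}
\langle\Psi,H_N\Psi\rangle\ge\sum_i\Big[\tfrac12\|\varphi_i\partial_iw_i\|^2
+c\|Q_iw_i\|^2\Big]\\
-(h-h_c)\sum_{i<j}\|\Psi\|_{ij}'^{\,2}.
\label{start}
\end{multline}

By Eqs.~(\ref{ueq}) and (\ref{ubounds}),
\begin{equation}
c\le\varphi_i\le C,\qquad
|\varphi_i-1|\le C\sum_{j\neq i}e^{-\kappa|x_{ij}|}.
\label{phi1}
\end{equation}
On the plane $x_i=x_j$ with $\sigma_i\ne\sigma_j$, we also have
\begin{equation}
|\varphi_i-1-\alpha|\le C\sum_{k\ne i,j}e^{-\kappa|x_{jk}|}.
\label{phi2}
\end{equation}
Indeed, if atom $j$ is the only other atom, Eq.~(\ref{cavity}) gives
$\varphi_i=1+\alpha$. The further atoms add bounded point sources to the
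equation for $u$, and the kernel of $K_{\{j\}}^{-1}$ is at most $G$. We
will also use the one-dimensional Sobolev inequality
\begin{equation}
\int\sup_{x_i}|w|^2\prod_{k\ne i}dx_k\le\|w\|\,\|\partial_iw\| .
\label{sob}
\end{equation}

By Eq.~(\ref{sob}), the last term in Eq.~(\ref{start}) has magnitude at
most $C\lambda\sum_i\|\partial_iw_i\|$. Since the total energy is
negative,
\begin{equation}
\|\partial_iw_i\|+\|Q_iw_i\|=O(\lambda).
\end{equation}
Equations~(\ref{phi1}) and (\ref{sob}) then give
\begin{equation}
\|e^{-\kappa|x_{ij}|}\Psi\|+\|\Psi-w_i\|=O(\lambda^{1/2}).
\label{near}
\end{equation}

Let $S_i$ be convolution in $x_i$ with a normalized Gaussian of width
$\ell=\lambda^{-1/2}$. Define a symmetric function $F$ by
\begin{equation}
\chi^{\otimes N}F=\prod_iS_i(1-Q_i)\,\Psi .
\end{equation}
The factors are commuting contractions, so $\|F\|\le1$. We have
$\|(1-S_i)w_i\|\le C\ell\|\partial_iw_i\|=O(\lambda^{1/2})$. Together
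with Eq.~(\ref{near}), this gives
\begin{equation}
\|\Psi-\chi^{\otimes N}F\|=O(\lambda^{1/2}).
\label{close}
\end{equation}

For the kinetic energy, write
\begin{multline}
\partial_iS_i\Psi=S_i(\varphi_i\partial_iw_i)
+S_i[(1-\varphi_i)\partial_iw_i]\\
+\partial_iS_i[(\varphi_i-1)w_i].
\end{multline}
As maps from $L^1(dx_i)$ to $L^2(dx_i)$, $S_i$ and $\partial_iS_i$ have
norms $O(\ell^{-1/2})$ and $O(\ell^{-3/2})$. By Eqs.~(\ref{phi1}) and
(\ref{sob}), the last two terms have norms $O(\ell^{-1/2}\lambda)$ and
$O(\ell^{-3/2}\lambda^{1/2})$. Both are $O(\lambda^{5/4})$. Hence
$\|\partial_iF\|=O(\lambda)$ and
\begin{equation}
\|\varphi_i\partial_iw_i\|^2\ge\|\partial_iF\|^2-O(\lambda^{9/4}).
\label{kin}
\end{equation}

For the contact term, write
\begin{multline}
\Psi-(1+\alpha)\chi^{\otimes N}F=(\varphi_i-1-\alpha)w_i\\
+(1+\alpha)(w_i-\chi^{\otimes N}F).
\end{multline}
Use Eq.~(\ref{phi2}), and apply Eq.~(\ref{sob}) to
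$e^{-\kappa|x_{jk}|}w_i$ and to $w_i-\chi^{\otimes N}F$. By
Eqs.~(\ref{near}) and (\ref{close}), each of these has norm
$O(\lambda^{1/2})$, and its $x_i$ derivative has norm $O(\lambda)$. The
right-hand side is therefore $O(\lambda^{3/4})$ in the norm
$\|\cdot\|'_{ij}$. Since $\|F\|_{ij}=O(\lambda^{1/2})$, we obtain
\begin{equation}
(h-h_c)\|\Psi\|_{ij}'^{\,2}=\lambda\|F\|_{ij}^2+O(\lambda^{9/4}).
\label{con}
\end{equation}

Inserting Eqs.~(\ref{kin}) and (\ref{con}) in Eq.~(\ref{start}), and
using $\|F\|\le1$, we conclude that
\begin{align}
E_N&\ge\mathcal M_\lambda(F)-O(\lambda^{9/4})\nonumber\\
&\ge-\frac{\lambda^2}{24}N(N^2-1)-O(\lambda^{9/4}).
\end{align}
This proves Theorem 2.

\end{document}
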